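\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\begin{center}
{\bf\large The $\mu$-term in Effective Supergravity:\\
Complete Cancellations and a Sharp Bound on the Higgsino Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Higgs mixing terms of $N=1$ supergravity are studied at tree level, with no scaling assumption on the Higgs metric or on the mixing function. We show that the scalar masses along the supersymmetry breaking modulus limit the higgsino mass. If the modulus is a no-scale direction extending over a half-plane, on which $\frac12(m_1^2+m_2^2)\le a\,m_{3/2}^2$ and $|m_3^2|\le b\,m_{3/2}^2$ with $a,b\ge0$, then
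\[
\frac{m_{\tilde H}}{m_{3/2}}\le\sqrt{1+a}+\frac{\pi^2}{8}\,\frac{b}{\sqrt{1+a}}\,.
\]
The first term is attained for every $a$, and the constant $\pi^2/8$ cannot be lowered. The bound is extended to finite field ranges and to an arbitrary one-modulus hidden sector. We also determine all the bilinear couplings for which the scalar mixing, or the entire scalar mass matrix, cancels identically. The known cancellation for modular weights $q_1+q_2=2$ is a special case.
\end{abstract}

The two Higgs doublets of the minimal supersymmetric standard model have to mix in two places. The mixing of the fermions gives the higgsino mass $m_{\tilde H}$, and that of the scalars gives the last term of
\begin{equation}
V=m_1^2|H_1|^2+m_2^2|H_2|^2+(m_3^2H_1H_2+{\rm c.c.})+\cdots .
\label{VH}
\end{equation}
Both should lie near the scale of supersymmetry breaking, although a superpotential term $\mu H_1H_2$ could have any size \cite{kn}. A term ${\cal M}H_1H_2$ in the K\"ahler potential makes $m_{\tilde H}$ proportional to the gravitino mass \cite{gm}, but the coefficient is a free function of the moduli. Nor do light scalars by themselves imply a light higgsino, since $m_{1,2}^2$ contain soft terms of either sign besides $m_{\tilde H}^2$. Models in which the higgsino mass drops out of the Higgs mass are known \cite{heavy}.

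For string effective theories, the mass parameters at a given point of moduli space are known in general \cite{kl,fkz}, and they have been worked out for orbifolds \cite{agnt,bim}. Leontaris and Tracas \cite{lt} considered Higgs metrics $(T+\bar T)^{-q_i}$ and expressed the scalar mixing through $\mu_{sim}={\cal M}+\mu/{\cal W}$ as
\begin{equation}
\frac{\mu_{eff}}{m_{3/2}}=\left\{1-\tilde q-\re T\,(\pa_T-\pa_{\bar T})\right\}\mu_{sim},
\qquad \tilde q=\frac{q_1+q_2}{2}.
\label{LT}
\end{equation}
They observed that this vanishes identically in a class of models with $q_1+q_2=2$. The closest earlier results on Higgs masses in no-scale theories \cite{cfkn} are those of Ferrara, Kounnas and Zwirner \cite{fkz}, whose explicit predictions assume couplings homogeneous in the moduli. Scaling forms are also used in the recent discussions \cite{zw,fr}, and the classification of no-scale models in \cite{cz} requires shift symmetries.

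In this letter we allow the bilinear couplings to be arbitrary smooth functions, and we read the mass formulae as differential equations along the modulus. We first solve the conditions for cancellation. We then derive our main result, eq.~(\ref{main}), which bounds the higgsino mass whether or not anything cancels.

Some of our tools come from complex geometry. The no-scale condition is a Monge--Amp\`ere equation \cite{bcf,cz}. Its solutions carry a foliation \cite{bk}, whose twist tensor obeys a curvature inequality \cite{burns} of the type needed in Ahlfors' Schwarz lemma \cite{ahl}. The associated flat symplectic connection is described in \cite{ww}. Our statements for exactly massless scalars adapt these ideas, with the fermion mass matrix in the role of the twist. That inequality rests on the holomorphy of the twist, which fails as soon as $m_3^2\ne0$. The general bound therefore needs a different argument, and we are not aware of an earlier version of it.

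We set $M_P=1$ and write
\begin{equation}
\G={\cal K}+\log|{\cal W}|^2,\qquad m_{3/2}^2=e^{\G},\qquad
V_F=e^{\G}(P-3),\qquad P=\G^I\G_I .
\end{equation}
All functions are smooth and the K\"ahler metric is positive. For most of the letter we assume that there is a holomorphic curve $\Sigma$ in field space, tangent to the goldstino direction $\G^I$, on which $P$ equals a constant $h>0$. The vacuum energy vanishes for $h=3$, which is understood whenever we speak of physical masses. For example, take ${\cal W}$ constant and
\[
{\cal K}=-\log(S+\bar S)-\sum_nh_n\log(T_n+\bar T_n),
\]
as in \cite{lt}. Then $\G^\alpha=-(\Phi^\alpha+\bar\Phi^\alpha)$ for each modulus $\Phi^\alpha$, so every line $\Phi^\alpha=c^\alpha T$ with $c^\alpha>0$ qualifies, with $h=1+\sum h_n$. The same is true whenever $e^{-{\cal K}}$ is homogeneous of degree $h$ in the real parts of the moduli.

It is convenient to use $\rho=-he^{-\G/h}$, for which
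\begin{equation}
\rho_{I\bar J}=e^{-\G/h}\Big(\G_{I\bar J}-\frac1h\G_I\G_{\bar J}\Big),\qquad
\det\rho_{I\bar J}=\Big(1-\frac Ph\Big)\det\big(e^{-\G/h}\G_{I\bar J}\big).
\label{det}
\end{equation}
Choose coordinates $(T,H^1,\dots,H^n)$ with $\Sigma=\{H=0\}$. On $\Sigma$ we have $\G^I\rho_{I\bar J}=0$, that is, $\rho_{T\bar T}=\rho_{T\bar j}=0$. Hence $\rho$ is harmonic there and the $\rho_j$ are holomorphic. Since $\rho_T\neq0$, a holomorphic redefinition of $T$ gives
\begin{equation}
\rho=-h\tau+H^\dagger zH+\frac12\big(H^tmH+{\rm c.c.}\big)+O(H^3),\qquad \tau=T+\bar T .
\label{nf}
\end{equation}
Here $z(T,\bar T)$ is positive hermitian and $m(T,\bar T)$ is symmetric. The matter metric is $\Z=z/\tau$, and $\mu_{sim}=m/\tau$. We suppose that this description holds for $T$ in a simply connected domain $D$ of the half-plane $\re T>0$. If an unbroken symmetry splits $z$ and $m$ into blocks, everything below applies to each block separately.

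Write $\pa=\pa_T$ and $\pb=\pa_{\bar T}$, let a bar on a matrix denote complex conjugation, and define
\begin{equation}
\phi=\pb m,\qquad \psi=z^{-1}\bar\phi\,\bar z^{-1},\qquad \Gamma=z^{-1}\pa z .
\end{equation}
On $\Sigma$ we have $\G_i=0$ and $\G^T=-\tau$, so the fermion mass matrix is
\[
m_{3/2}\nabla_i\G_j=m_{3/2}\big[(1+\tau\pb)\mu_{sim}\big]_{ij}=m_{3/2}\,\phi_{ij}.
\]
For the scalars we use
$\det\rho_{I\bar J}=(\rho_{T\bar T}-\rho_{T\bar j}\rho^{\bar ji}\rho_{i\bar T})\det\rho_{i\bar j}$.
The last determinant in (\ref{det}) equals $(h/\tau)\det z$ on $\Sigma$. To second order in $H$, therefore,
\begin{align}
\frac{P-h}{\tau}&=\big((\pa z)H+\bar\phi\bar H\big)^\dagger z^{-1}\big((\pa z)H+\bar\phi\bar H\big)
-H^\dagger(\pa\pb z)H-\re\big(H^t(\pa\phi)H\big)\nonumber\\
&=H^\dagger AH+\frac12\big(H^tBH+{\rm c.c.}\big),
\label{quad}
\end{align}
where
\begin{equation}
A=\bar\phi\,\bar z^{-1}\phi-z\,\pb\Gamma,\qquad B=-\bar z\,(\pa\bar\psi)\,z .
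\label{AB}
\end{equation}
These are the mass formulae of \cite{kl,fkz} in variables adapted to $\Sigma$. For canonically normalized fields, and in units of $m_{3/2}$, the mass matrices are
\begin{equation}
\hat\mu=\tau\,\bar z^{-1/2}\phi\,z^{-1/2},\qquad
\hat A=\tau^2z^{-1/2}Az^{-1/2},\qquad
\hat B=\tau^2\bar z^{-1/2}Bz^{-1/2}.
\label{hat}
\end{equation}
We use the norm $|C|^2=\frac1n\tr C^\dagger C$. For one pair of doublets,
\begin{equation}
|\hat\mu|=\frac{m_{\tilde H}}{m_{3/2}},\qquad
|\hat B|=\frac{|m_3^2|}{m_{3/2}^2},\qquad
\frac1n\tr(\hat\mu\hat A\hat\mu^\dagger)=\frac{m_1^2+m_2^2}{2m_{3/2}^2}\,|\hat\mu|^2 .
\label{pair}
\end{equation}

We begin with the cancellations. By (\ref{AB}), {\it the scalar mixing vanishes identically if and only if $\psi$ is holomorphic.} For one pair with $\Z_i=\tau^{-q_i}$, the quantity in (\ref{LT}) corresponds to $\tau B_{12}/2$, so that
\begin{equation}
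\frac{\mu_{eff}}{m_{3/2}}=\Big(1-\tilde q-\frac\tau2\,\pa\Big)(1+\tau\pb)\,\mu_{sim}.
\label{fact}
\end{equation}
This agrees with \cite{fkz} for power laws. It equals (\ref{LT}) plus the terms $-(\tilde q\tau+\frac12\tau^2\pa)\pb\mu_{sim}$, which are absent in \cite{lt}. The criterion for cancellation becomes
\begin{equation}
\pb(\tau\mu_{sim})=\tau^{2-q_1-q_2}\,\overline{\psi(T)},\qquad \psi\ \hbox{holomorphic}.
\label{crit}
\end{equation}
Thus $q_1+q_2=2$ is in general neither necessary nor sufficient. For instance, $\mu_{sim}=\tau^{-2}$ satisfies (\ref{crit}) precisely when $q_1+q_2=4$.

Let us next require that the whole scalar mass matrix cancels, $A=B=0$ on $D$. These nonlinear equations can be solved through the real-linear system
\begin{equation}
\pb H=0,\qquad \pa H=-\Gamma H-\psi\bar z\bar H
\label{lin}
\end{equation}
for an auxiliary vector $H(T)$. The system says that both $H$ and $\Pi=\bar z\bar H+mH$ are holomorphic. Applying $\pb$ to the right-hand side of the second equation, and using (\ref{lin}) and its conjugate, gives $z^{-1}(AH+\bar B\bar H)$. The system is therefore integrable, and its solutions form a real $2n$-dimensional space, parametrized by their values at any one point.

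For two solutions, $H^t\Pi'-H'^t\Pi=-2i\im(H^\dagger zH')$ is holomorphic and imaginary, hence constant. This is a symplectic form on the space of solutions. Arrange a symplectic basis as the columns of two holomorphic $n\times n$ matrices $E$ and $\Omega$, with
\begin{equation}
\im(E^\dagger zE)=0,\qquad \im(E^\dagger z\Omega)=-\tfrac12{\bf 1},\qquad \im(\Omega^\dagger z\Omega)=0 .
\label{symp}
\end{equation}
The matrix $E^\dagger zE$ is real, symmetric and positive on real vectors, so $E$ is invertible. A linear redefinition of the $H^i$, holomorphic in $T$, then sets $E=i{\bf 1}$. The three conditions (\ref{symp}) now say, in turn, that $z$ is real, that $z=(\Omega+\bar\Omega)^{-1}$, and that $\Omega$ is symmetric. The vectors $\Pi$ belonging to $E$ form the matrix $i(m-z)$, so $m-z$ is holomorphic. It is removed by a shift of $T$ quadratic in $H$. We conclude that {\it $A=B=0$ on $D$ if and only if, after a holomorphic field redefinition,}
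\begin{equation}
\G=-h\log\Big[T+\bar T-\frac1{2h}(H+\bar H)^t(\Omega+\bar\Omega)^{-1}(H+\bar H)+O(H^3)\Big],
\label{class}
\end{equation}
{\it with $\Omega(T)$ holomorphic and symmetric and $\Omega+\bar\Omega>0$.}

For the converse, $z=m=(\Omega+\bar\Omega)^{-1}$ gives $\psi=-\pa\Omega$ and $\Gamma=-(\pa\Omega)z$, and both expressions (\ref{AB}) vanish. If the $O(H^3)$ terms are omitted, the right-hand side of (\ref{quad}) is exactly $-\det\rho_{I\bar J}/\det z$. The cancellation then holds to all orders in the vacuum expectation values (vevs) of the $H^i$. K\"ahler potentials of this shape are familiar from string compactifications \cite{agnt,grimm}. The argument above shows that at the bilinear level there are no others.

We now turn to the general case, in which $A$ and $B$ do not vanish. Let $T(T')$ map the half-plane $\tau'=T'+\bar T'>0$ conformally onto $D$, and put
\begin{equation}
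\theta=\frac{\tau'}{\tau}\left|\frac{dT}{dT'}\right| .
\label{theta}
\end{equation}
The Schwarz--Pick lemma gives $\theta\le1$. For $D=\{\re T>t_0\}$ one has $\theta=1-t_0/\re T$. Our only hypothesis on the scalar masses is that, for some constants $a,b\ge0$,
\begin{equation}
\frac{\theta^2}{n}\tr(\hat\mu\hat A\hat\mu^\dagger)\le a\,|\hat\mu|^2,\qquad
\theta^2|\hat B|\le b\qquad\hbox{on }D .
\label{hyp}
\end{equation}
Under the change of variable, $\psi$ is multiplied by $dT/dT'$, and $A,B$ by $|dT/dT'|^2$. The matrices (\ref{hat}) formed with $T'$ are thus $\theta\hat\mu$ (up to a phase), $\theta^2\hat A$ and $\theta^2\hat B$. As the derivation uses only (\ref{AB}), it is enough to treat the full half-plane, where $\theta=1$.

We give the half-plane the metric $4|dT|^2/\tau^2$, of curvature $-1$, whose Laplacian is $\Delta=\tau^2\pa\pb$. A complex function $\eta$ is identified with the real vector field $\frac12\tau(\eta\pa+\bar\eta\pb)$, of length $|\eta|$ and divergence $\dv\eta=\tau^2\re\pa(\eta/\tau)$. We also set $L=\sqrt{1+a}$.

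The first step is a differential inequality in which $B$ is differentiated only inside a divergence. On symmetric matrices define
\[
\langle\psi,\psi'\rangle=\frac{\tau^2}{n}\tr(\psi^\dagger z\psi'z^t),\qquad
{\cal D}\psi=\pa\psi+\Gamma\psi+\psi\Gamma^t+\frac2\tau\psi ,
\]
so that $\pa\langle\psi,\psi'\rangle=\langle\pb\psi,\psi'\rangle+\langle\psi,{\cal D}\psi'\rangle$. Denote the corresponding norm by $\|\cdot\|$ and put
\[
w=\|\psi\|^2=|\hat\mu|^2,\quad X=\tau{\cal D}\psi,\quad Y=\tau\pb\psi,\quad
x=\langle\psi,X\rangle,\quad y=\langle\psi,Y\rangle .
\]
Then $\|Y\|=|\hat B|\le b$ and $\tau\pa w=x+\bar y$. We differentiate once more and use $\langle\psi,{\cal D}\pb\psi\rangle=\pa\langle\psi,\pb\psi\rangle-\|\pb\psi\|^2$, to find
\begin{equation}
\Delta w=2\dv y+\|X\|^2-\|Y\|^2+{\cal R},\qquad
{\cal R}=\tau^2\langle\psi,[\pb,{\cal D}]\psi\rangle .
\label{boch}
\end{equation}
At a given point we may take $z={\bf 1}$. There $\tau\psi=\hat\mu^\dagger$, and (\ref{AB}) reads $\tau^2\pb\Gamma=\hat\mu^\dagger\hat\mu-\hat A$. The Cauchy--Schwarz inequality and (\ref{hyp}) give
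\begin{equation}
{\cal R}=\frac2n\tr\big[\hat\mu(\hat\mu^\dagger\hat\mu-\hat A)\hat\mu^\dagger\big]-2w\ \ge\ 2w(w-L^2).
\label{curv}
\end{equation}

To make the vector field in (\ref{boch}) bounded we pass from $w$ to its square root, rounded off near the zeros. Let $f=F(w)$, with
\[
F(w)=\sqrt w\quad(w\ge L^2/4),\qquad F(w)=\frac wL+\frac L4\quad(w\le L^2/4).
\]
The derivative $F'$ is Lipschitz, and
\[
F\ge\sqrt w,\quad 0<F'\le\frac1L,\quad 2\sqrt w\,F'\le1,\quad F''\le0,\quad F'+wF''\ge0 .
\]
With $\eta=2F'y$, eq.~(\ref{boch}) yields, almost everywhere and as distributions,
\[
\Delta f=\dv\eta+\big(F'\|X\|^2+F''|x|^2\big)-\big(F'\|Y\|^2+F''|y|^2\big)+F'{\cal R}.
\]
The first bracket is non-negative because $|x|^2\le w\|X\|^2$. The second is at most $b^2/L$. Moreover $2F'w(w-L^2)\ge f^3-L^2f$. Indeed, the two sides are equal for $w\ge L^2/4$, and below this value their difference has the negative derivative $(4w-L^2-3f^2)/L$. Hence
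\begin{equation}
\Delta f\ \ge\ f^3-L^2f-\frac{b^2}{L}+\dv\eta,\qquad |\eta|\le b .
\label{key}
\end{equation}

The second step is to measure the effect of the divergence. The Green function of $k^2-\Delta$ is $g_k(r)=Q_\ell(\cosh r)/2\pi$. Here $r$ is the geodesic distance, $Q_\ell$ is the Legendre function of the second kind, and $\ell(\ell+1)=k^2$ with $\ell>0$. We need
\[
I(k)=\int|\nabla g_k|\,d{\rm vol}=\int_0^\infty J_k(r)\,dr,\qquad J_k=-2\pi\sinh r\;g_k'(r).
\]
For $k^2=2$ we have $Q_1(\cosh r)=\int_0^1t^2dt/(\cosh^2r-t^2)$, and an integration by parts gives
\begin{equation}
I(\sqrt2)=\int_0^\infty Q_1(\cosh r)\cosh r\,dr=\frac\pi2\int_0^1\frac{t^2\,dt}{\sqrt{1-t^2}}=\frac{\pi^2}8 .
\label{pi}
\end{equation}
For any $k$, the function $J_k$ decreases from $1$ to $0$ and is annihilated by ${\cal O}_k=\pa_r^2-\coth r\,\pa_r-k^2$. Let $\alpha=k/\sqrt2\ge1$ and $\tilde J(r)=J_{\sqrt2}(\alpha r)$. Since $r\coth r$ is increasing,
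\[
{\cal O}_k\tilde J=(\alpha\coth\alpha r-\coth r)\,\tilde J'\le0 .
\]
The difference $J_k-\tilde J$ vanishes at both ends and cannot have a positive maximum. Thus $J_k\le\tilde J$, and
\begin{equation}
I(k)\le\frac{\pi^2}{8}\,\frac{\sqrt2}{k}\qquad(k^2\ge2).
\label{Ik}
\end{equation}
For bounded $\eta$, the function $v(T)=\int\nabla g_k(T,\cdot)\cdot\eta\;d{\rm vol}$ is continuous and satisfies
\begin{equation}
(\Delta-k^2)v=\dv\eta,\qquad |v|\le I(k)\sup|\eta| .
\label{v}
\end{equation}

The last step is a maximum principle. Put $\beta=b/L^2$ and choose
\[
s=L\Big(1+\frac\beta2\Big),\qquad k^2=3s^2-L^2=L^2\kappa^2,\qquad \kappa^2=2+3\beta+\frac34\beta^2,
\]
\[
f_0=\frac{2s^3+b^2/L}{k^2}=L\Big[1+\frac{\beta^2(7+\beta)}{4\kappa^2}\Big].
\]
Note that $k^2\ge2$. By (\ref{key}), (\ref{v}) and the identity $f^3=3s^2f-2s^3+(f-s)^2(f+2s)$, the function $u=f-v-f_0$ obeys
\[
\Delta u\ \ge\ k^2u+2s(f-s)^2 .
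\]
Since $f-s$ differs from $u$ by a bounded function, there is a $\delta>0$ such that $\Delta u\ge\delta u^2$ wherever $u>0$.

We compare $u$ with a barrier of Keller--Osserman type \cite{ko}, so that no condition at infinity is needed. The function $\sigma=2\log\cosh(r/2)$, with $r$ measured from any fixed point, has $\Delta\sigma=1$ and $|\nabla\sigma|\le1$. Hence
\begin{equation}
p=\frac{2R+6}{\delta\,(R-\sigma)^2}
\label{bar}
\end{equation}
satisfies $\Delta p\le\delta p^2$ on the disc $\sigma<R$ and diverges at its edge. On the set where $u>p$, the continuous function $u-p$ is subharmonic and has zero boundary values, so this set is empty. Letting $R\to\infty$ gives $u\le0$. With (\ref{Ik}) and (\ref{v}),
\[
\frac{|\hat\mu|}{L}\le\frac fL\le1+\frac{\beta^2(14+2\beta)}{8\kappa^2}+\frac{\pi^2}8\,\beta\,\frac{\sqrt2}{\kappa}.
\]
Finally,
\[
1-\frac{\sqrt2}\kappa\ge\frac{\kappa^2-2}{2\kappa^2}=\frac{\beta(12+3\beta)}{8\kappa^2},
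\]
and $\frac{\pi^2}8(12+3\beta)\ge14+2\beta$ because $\pi^2/8>7/6$. Therefore $|\hat\mu|\le L(1+\pi^2\beta/8)$. Restoring $\theta$, we obtain our main result: {\it under the hypothesis (\ref{hyp}), at every point of $D$,}
\begin{equation}
\boxed{\ \theta\,|\hat\mu|\ \le\ \sqrt{1+a}+\frac{\pi^2}{8}\,\frac{b}{\sqrt{1+a}}\ }
\label{main}
\end{equation}
For one Higgs pair this bounds $m_{\tilde H}/m_{3/2}$, by (\ref{pair}), whether the mixing comes from ${\cal K}$, from ${\cal W}$ or from both. For a general block it bounds the root mean square of the fermion masses.

Neither coefficient in (\ref{main}) can be improved. Take one pair on the full half-plane with $z_1=z_2=z$, and let $\psi$ now denote the off-diagonal entry. Then
\begin{equation}
|\hat\mu|=\tau z|\psi|,\qquad |\hat B|=\tau^2z|\pb\psi|,\qquad \hat A=|\hat\mu|^2-\Delta\log z .
\label{scal}
\end{equation}
Any smooth $z>0$ and $\psi$ define a model, since $\pb m=z^2\bar\psi$ is always solvable on a planar domain. The choice $z=1/\tau$, $\psi=-L$ has $|\hat\mu|=L$, $\hat A=a$ and $\hat B=0$. It gives equality for every $a$.

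For the second coefficient, let $\eta$ be smooth and compactly supported with $|\eta|\le1$, and let $v$ be the solution (\ref{v}) with $k^2=2$. For small $\epsilon>0$ solve $\tau\pb\chi=\epsilon\eta$, and set
\[
\psi=e^{\chi},\qquad z=\tau^{-1}\exp\big[\epsilon(1+v)-\re\chi\big].
\]
Since $\Delta\re\chi=\epsilon\dv\eta$ and $\Delta\log\tau=-1$, eq.~(\ref{scal}) gives, uniformly in $T$,
\[
|\hat\mu|=e^{\epsilon(1+v)},\qquad
\hat A=e^{2\epsilon(1+v)}-1-2\epsilon v=2\epsilon+O(\epsilon^2),\qquad
|\hat B|\le\epsilon+O(\epsilon^2).
\]
If (\ref{main}) held with a constant $C$ in place of $\pi^2/8$, the terms of order $\epsilon$ would require $v(T_0)\le C$ at each point $T_0$. By (\ref{pi}), $v(T_0)$ approaches $\pi^2/8$ as $\eta$ approaches the unit field along $\nabla g_{\sqrt2}(T_0,\cdot)$. Thus $C\ge\pi^2/8$. These examples have $\hat A>|\hat B|$, so the constant is optimal even among models without tachyons.

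When $B=0$ and $\theta^2\hat A\le a$ as a matrix, the bound holds for each mass separately:
\begin{equation}
\theta\,\hat\mu_{\max}\le\sqrt{1+a},
\label{each}
\end{equation}
where $\hat\mu_{\max}$ is the largest singular value of $\hat\mu$. Here Ahlfors' method of supporting metrics applies. Again take $\theta=1$. At a point $T_0$ with $\hat\mu\ne0$, choose a holomorphic frame in which $z={\bf 1}$, $\Gamma=0$, and $\psi$ is diagonal with largest entry $\psi_{11}$. The function $\lambda=\tau|\psi_{11}|/(z^{-1})_{11}$ is at most $\hat\mu_{\max}$, with equality at $T_0$. As $\psi_{11}$ is holomorphic, at that point
\[
\Delta\log\lambda=-1+\tau^2(\pb\Gamma)_{11}=\lambda^2-1-\hat A_{11}\ge\lambda^2-L^2 .
\]
Let $u=\log(\hat\mu_{\max}/L)$ and take $\delta=2$ in (\ref{bar}). At a positive maximum of $u-p$ we would have $2u^2\le L^2(e^{2u}-1)\le\Delta\log\lambda\le\Delta p\le2p^2$, which is impossible. Letting $R\to\infty$ proves (\ref{each}).

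The flatness of the modulus is not essential for a bound of the form (\ref{main}). Consider an arbitrary one-modulus hidden sector, in which the modulus may be stabilized,
\[
\G=\G_0(T,\bar T)+H^\dagger\Z H+\frac12\big(H^t\mu_{sim}H+{\rm c.c.}\big)+O(H^3).
\]
Assume that $\xi=\G^T$ does not vanish at $H=0$ on a simply connected domain $D\ne\mathbb C$. The fermion mass matrix is $m_{3/2}\nu$, with $\nu=(1-\bar\xi\pb)\mu_{sim}$. Differentiating $\nabla_JP=\G_J+\G^K\nabla_J\G_K$ gives
\begin{align*}
\nabla_i\nabla_jP&=\big[2\nu+\xi\bar\Z\,\pa(\bar\Z^{-1}\nu\Z^{-1})\,\Z\big]_{ij},\\
\nabla_{\bar\imath}\nabla_jP&=\big[\Z+\bar\nu\bar\Z^{-1}\nu-|\xi|^2\Z\,\pb(\Z^{-1}\pa\Z)\big]_{\bar\imath j}.
\end{align*}
Let $\hat\mu$, $\hat B$ and $\hat A$ be $\nu$ and these two matrices, normalized with $\Z$. At a Minkowski vacuum they are again the physical mass matrices in units of $m_{3/2}$. Solve $\pa\omega=2/\xi$ and define
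\[
z=\frac{\Z}{|\xi e^\omega|},\qquad \bar\psi=e^\omega\bar\Z^{-1}\nu\Z^{-1},\qquad \phi=\bar z\bar\psi z .
\]
Normalized with $z$, the matrix $\phi$ and the matrices $B$ and $A$ of (\ref{AB}) equal $\hat\mu/|\xi|$, $\hat B/|\xi|^2$ and $(\hat A+\Xi)/|\xi|^2$, the first two up to phases, where
\begin{equation}
\Xi=|\xi|^2\big[\pa\pb\log|\xi|+2\re\pb(1/\xi)\big]-1 .
\end{equation}
It follows that {\it (\ref{main}) remains valid, with $\tau$ replaced by $|\xi|$ in (\ref{theta}) and $\hat A$ by $\hat A+\Xi$ in (\ref{hyp}).} The factor $\theta$ may now exceed one. The correction $\Xi$ depends only on the hidden sector, and it vanishes in the no-scale case $\xi=-\tau$.

An intermediate gauge symmetry, whose effect was estimated in \cite{lt} to second order in the heavy vevs, needs no separate expansion here. In deriving (\ref{nf}) we did not assume that $\Sigma$ lies at the origin of the charged fields. If it runs along a $D$-flat direction with large vevs, these enter only through $z$ and $m$, and the results hold to all orders in them. The matrices (\ref{hat}) are then the physical ones for every block that does not share the quantum numbers of a broken generator.

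As an application, consider first one pair with $\Z_i=\tau^{-q_i}$ and an arbitrary mixing function. Then $\hat A_{ii}=|\hat\mu|^2+1-q_i$ and $|\hat\mu|=\tau^{2-\tilde q}|\psi|$. Complete cancellation makes $|\hat\mu|$ constant and $\psi$ holomorphic. If $\psi\neq0$, then $\log|\psi|$ is harmonic, which forces $\tilde q=2$. Only two cases are left,
\begin{equation}
q_1=q_2=1,\quad m_{\tilde H}=0\qquad\hbox{or}\qquad q_1=q_2=2,\quad m_{\tilde H}=m_{3/2}.
\end{equation}
The orbifold model of \cite{agnt,lt},
\[
{\cal K}=-\log(S+\bar S)-\log\big[(T+\bar T)(U+\bar U)-|H_1+\bar H_2|^2\big],
\]
with constant ${\cal W}$, is of the second kind. On the line $S=T=U$ the weights with respect to $T$ and $U$ add, so $z=m\propto1/\tau$ and $\Omega\propto T$. Its higgsino is thus as heavy as massless Higgs scalars allow in any model defined on the whole half-plane.

Next let the potential (\ref{VH}) be free of tachyons for $\re T>t_0$, so that $2|m_3^2|\le m_A^2\equiv m_1^2+m_2^2$. We may take $a=b=\frac12\sup(m_A^2/m_{3/2}^2)$. The square of the right-hand side of (\ref{main}) is then at most $1+(1+\pi^2/8)^2a\le1+5a$. Hence
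\begin{equation}
\frac{m_{\tilde H}^2}{m_{3/2}^2}\le\left(\frac{\re T}{\re T-t_0}\right)^2
\left[1+\frac52\sup_{\re T>t_0}\frac{m_A^2}{m_{3/2}^2}\right].
\label{mA}
\end{equation}
Nothing is assumed about the region of small radius, and the prefactor tends to one at large radius. We do not claim that the rounded coefficient $5/2$ is optimal.

The bound also relates a heavy higgsino to the range of the modulus. Suppose that the Higgs scalars stay massless on a geodesic disc of $\Sigma$ of radius $d$, measured with canonically normalized real fields. Its radius in the metric of curvature $-1$ is $r=\sqrt{2/3}\,d$, and at its centre $\theta=\tanh(r/2)$. Restoring the Planck mass,
\begin{equation}
m_{\tilde H}\le m_{3/2}\coth\frac{d}{\sqrt6\,M_P}.
\end{equation}
Equality holds in (\ref{class}) when $\Omega$ is the identity matrix times a conformal map of the disc onto the half-plane.

Finally, suppose that $V_F\equiv0$ on a geodesically complete scalar manifold on which $\G$ is smooth. The kernel of $\rho_{I\bar J}$ integrates to a curve $\Sigma$ through every point \cite{bk}, and these leaves are complete. On the universal cover of a leaf, $T$ is a local isometry to the half-plane, hence a bijection. The proof of (\ref{each}) uses only local frames, so it applies with $\theta=1$ and $a=0$. No chiral fermion mass then exceeds $m_{3/2}$. The modulini of the homogeneous models, whose masses equal $m_{3/2}$ \cite{fkz}, are the extreme case.

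In conclusion, we have studied the Higgs mixing terms of effective supergravities for arbitrary bilinear couplings, with two results. {\it i}) The cancellation found in \cite{lt} belongs to a family which can be described completely. The scalar mixing vanishes exactly when $\psi$ is holomorphic, and the whole scalar mass matrix vanishes exactly for the K\"ahler functions (\ref{class}). {\it ii}) With or without cancellations, the higgsino mass obeys the bound (\ref{main}), whose two coefficients are optimal. Along a no-scale direction of Planckian extent, the higgsino can be much heavier than the gravitino only if the Higgs scalar masses also become large, in units of $m_{3/2}$, somewhere along that direction.

These statements concern tree-level parameters at the high scale. They need control of the scalar masses over a domain, since at a single point the three matrices (\ref{hat}) can be chosen independently. For several Higgs pairs with $B\ne0$ we have bounded only the root mean square mass. Whether the heaviest state obeys (\ref{main}) with the same constant remains open.

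\end{document}
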